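\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

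\title{Equivariant pliability of projective spaces of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\mathrm{PGL}_n(\CC)$, $n\geqslant 5$, be a finite monomial group containing the even permutation matrices, and let $m$ be the exponent of its diagonal subgroup. We prove that $\PP^{n-1}$ is $G$-solid if and only if $2m\geqslant n$. In this case it is $G$-birational to exactly $\lfloor n/2\rfloor$ $G$-Mori fibre spaces, which we describe. We also prove, with an explicit constant, a conjecture of Cheltsov, Dubouloz and Kishimoto on $G$-solid toric Fano varieties.
\end{abstract}

\maketitle
\tableofcontents

The ground field is $\CC$.

\section{Introduction}
\label{section:intro}

A finite subgroup $G\subset\mathrm{PGL}_n(\CC)$ is \emph{intransitive} if it preserves a proper linear subspace of $\PP^{n-1}$. Otherwise, it is \emph{imprimitive} if it permutes the summands of a non-trivial decomposition of $\CC^n$, and \emph{primitive} if no such decomposition exists. The basic source of imprimitive groups is the group $\TT\rtimes\Sym_n$ of \emph{monomial} transformations, where $\TT$ is the diagonal torus and $\Sym_n$ consists of permutation matrices.

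The space $\PP^{n-1}$ is called \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space with positive-dimensional base. The $G$-Mori fibre spaces $G$-birational to it are then Fano varieties, and they form its \emph{$G$-pliability} $\mathcal{P}_G(\PP^{n-1})$. As in \cite{CDK}, a $G$-map is equivariant up to an automorphism of $G$. Thus $\mathrm{Bir}^G(\PP^{n-1})$ is the normalizer of $G$ in the Cremona group.

The plane was treated by Sakovics \cite{Sa}. For $\PP^3$, Cheltsov and Sarikyan \cite{CS}, building on \cite{ChSh19,CDK}, considered the imprimitive monomial groups whose image in $\Sym_4$ contains $\Alt_4$. They proved that, with three exceptions, $\PP^3$ is $G$-solid and $\mathcal{P}_G(\PP^3)=\{\PP^3,X_{24}\}$ for a toric Fano--Enriques threefold $X_{24}$. In higher dimensions, Cheltsov, Mangolte and Shramov \cite{CMS} used toric geometry to show that $\PP^{n-1}$ is never $G$-birationally rigid for imprimitive $G$. A criterion for solidity is known for infinite groups containing $\TT$ \cite[Proposition~3.7]{CDK}. We know of no earlier computation of $\mathcal{P}_G(\PP^{n-1})$ for a finite imprimitive group with $n\geqslant 5$.

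The threefolds $\PP^3$ and $X_{24}$ belong to the following series.

\begin{example}
\label{example:Xnk}
Let $N=\ZZ^n/\ZZ(1,\ldots,1)$ be the cocharacter lattice of $\TT$. Let $e_1,\ldots,e_n$ be its standard generators, and put $e_I=\sum_{i\in I}e_i$. For $1\leqslant k\leqslant n-1$, let $X_{n,k}$ be the toric variety whose fan is spanned by the faces of the hypersimplex
$$
\conv\big\{e_I : |I|=k\big\}.
$$
If the image of a finite monomial group $G$ in $\Sym_n$ contains $\Alt_n$, then $X_{n,k}$ is a $G$-Mori fibre space over a point (see Section~\ref{section:toric}). We have $X_{n,1}=\PP^{n-1}$ and $X_{4,2}=X_{24}$. The Cremona involution $\iota\colon t\mapsto t^{-1}$ of $\TT$ extends to an isomorphism $X_{n,k}\cong X_{n,n-k}$.
\end{example}

We extend the Main Theorem of \cite{CS} to all higher dimensions. Write $\TT[m]\cong\mumu_m^{n-1}$ for the $m$-torsion subgroup of $\TT$.

\begin{maintheorem*}
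Let $n\geqslant 5$, and let $G\subset\TT\rtimes\Sym_n$ be a finite subgroup whose image in $\Sym_n$ contains $\Alt_n$. If $n\in\{5,6\}$, assume that $G$ contains the even permutation matrices. Let $m$ be the exponent of $G\cap\TT$. Then
$$
\PP^{n-1}\ \text{is $G$-solid}\iff 2m\geqslant n.
$$
If $2m\geqslant n$, then
$$
\mathcal{P}_G(\PP^{n-1})=\big\{X_{n,1},X_{n,2},\ldots,X_{n,\lfloor n/2\rfloor}\big\},
$$
and $\mathrm{Bir}^G(\PP^{n-1})$ is conjugate by an element of $\TT$ to the finite group $\langle\TT[m]\rtimes\Sym_n,\iota\rangle$.
\end{maintheorem*}

In particular, the theorem covers the images in $\mathrm{PGL}_n(\CC)$ of all imprimitive complex reflection groups of rank $n\geqslant 5$. The bound $2m\geqslant n$ comes from a single pencil.

\begin{example}
\label{example:pencil}
Suppose that $G\subset\TT[m]\rtimes\Sym_n$ and $2m<n$. The forms
$$
(x_1^m+\cdots+x_n^m)^2\quad\text{and}\quad x_1^{2m}+\cdots+x_n^{2m}
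$$
span a $G$-invariant pencil whose general member is a smooth Fano hypersurface. Resolve the pencil and run the equivariant Minimal Model Program over $\PP^1$ (see \cite{BCHM} and \cite[\S2]{CMS}). This shows that $\PP^{n-1}$ is not $G$-solid.
\end{example}

Our second result allows any irreducible group of automorphisms of a torus.

\begin{theorem}
\label{theorem:torus}
Let $U$ be a torus of dimension $d\geqslant 2$. Let $G\subset U\rtimes\mathrm{GL}_d(\ZZ)$ be a finite subgroup whose image $W\subset\mathrm{GL}_d(\ZZ)$ is irreducible over $\QQ$. Put $T=G\cap U$. Suppose that
\begin{itemize}
\item either $T$ contains the $m$-torsion subgroup of $U$ for some $m\geqslant d+1$,
\item or $|T|\geqslant d!\,(d+1)^d$.
\end{itemize}
Then every $G$-birational map from $U$ to a $G$-Mori fibre space is an open embedding into a toric Fano variety, and the base is a point.
\end{theorem}

Let $X$ be a terminal toric Fano variety with torus $U$ that is minimal and solid for a group $U\rtimes W$. Conjecture~1.5 of \cite{CDK} says that $X$ is $G$-solid for every finite $G\subset U\rtimes W$ that maps onto $W$ and has order at least some constant $c_X$. The case $d=3$ is proved there. Since $W$ is irreducible by \cite[Proposition~3.7]{CDK}, Theorem~\ref{theorem:torus} proves the conjecture with $c_X=|W|\,d!\,(d+1)^d$.

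\begin{example}
The bound $m\geqslant d+1$ is sharp whenever $n=d+1$ is prime. Indeed, the cyclic group $\mumu_n\subset\Sym_n$ is then irreducible on $N_\QQ$. The group $\TT[m]\rtimes\mumu_n$ preserves the pencil spanned by $\sum x_i^m$ and $\sum\zeta^ix_i^m$, where $\zeta$ is a primitive $n$-th root of unity. For $m<n$ its general member is a smooth Fano variety.
\end{example}

\begin{corollary}
\label{corollary:imprimitive}
Let $n\geqslant 5$, and let $G\subset\mathrm{PGL}_n(\CC)$ be any finite imprimitive subgroup.
\begin{enumerate}[\normalfont(a)]
\item Suppose that $|G|\geqslant n!\,(n-1)!\,n^{n-1}$. Then $\PP^{n-1}$ is $G$-solid if and only if $G$ is conjugate to a monomial group that acts irreducibly on $N_\QQ$.
\item Suppose that $n\geqslant 7$, and that $\Alt_n$ and $\Sym_n$ are the only primitive permutation groups of degree $n$. Then $\PP^{n-1}$ is $G$-solid if and only if $G$ is conjugate to a group as in Main Theorem with $2m\geqslant n$.
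\end{enumerate}
\end{corollary}

The integers $n$ in (b) have density one \cite{CNT}. Main Theorem also separates conjugacy classes in Cremona groups.

\begin{example}
The group $\TT[3]\rtimes\Sym_6$ acts faithfully on the Fermat cubic fourfold $F$, which is rational. By Main Theorem, its actions on $\PP^5$ and on $F\times\PP^1$ give non-conjugate subgroups of $\mathrm{Bir}(\PP^5)$.
\end{example}

\begin{remark}
For $n\in\{5,6\}$ there are monomial groups with image $\Alt_n$ that contain no $\TT$-conjugate of the even permutation matrices. For these groups, and for groups whose image does not contain $\Alt_n$, we prove solidity only in the range of Theorem~\ref{theorem:torus}. We add nothing about the three exceptional groups of \cite{CS}.
\end{remark}

Section~\ref{section:groups} describes the groups, and Section~\ref{section:pairs} collects tools for log pairs. Sections~\ref{section:open} and~\ref{section:boundary} show that an invariant mobile pair on $\PP^{n-1}$ is canonical once it is canonical at all toric divisors. A bound for multiplicities of symmetric cycles (Lemma~\ref{lemma:cycles}) takes the place of the lists of orbits and curves in \cite{CS}. Section~\ref{section:toric} deals with the other toric models, and Section~\ref{section:proof} finishes the proofs.

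\section{Monomial subgroups of degree at least five}
\label{section:groups}

Let $G$ and $m$ be as in Main Theorem. Put $T=G\cap\TT$ and $p=\gcd(m,n)$. Let
$$
\widehat{T}=\big\{t\in\mumu_m^n : t_1\cdots t_n=1\big\}\subset\mathrm{GL}_n(\CC),
$$
and let $T_0$ be its image in $\TT$. Identify $\TT[m]$ with $N/mN$. Then $T_0$ is generated by the vectors $e_i-e_j$, and it consists of the vectors whose coordinate sum is divisible by $p$. Hence
$$
\big(\TT[m]\rtimes\Sym_n\big)/T_0\cong\mumu_p\times\Sym_n.
$$

\begin{lemma}
\label{lemma:groups}
After conjugation by an element of $\TT$, we have
$$
T_0\rtimes\Alt_n\subset G\subset\TT[m]\rtimes\Sym_n.
$$
Then $\iota$ normalizes $G$. If $m\geqslant 3$, the normalizer of $G$ in $\mathrm{PGL}_n(\CC)$ is $\TT[m]\rtimes\Sym_n$.
\end{lemma}

\begin{proof}
Take $a\in T$. Subtracting its image under a $3$-cycle, we get
$$
b=(a_1-a_2,\,a_2-a_3,\,a_3-a_1,\,0,\ldots,0)\in T.
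$$
As $(45)$ fixes $b$, the whole $\Sym_n$-orbit of $b$ lies in $T$. Hence $(a_1-a_2)(e_1-e_4)=b-(14)b\in T$. The differences $a_1-a_2$ for $a\in T$ generate $\ZZ/m$, because $T$ is $\Alt_n$-invariant and has exponent $m$. Thus $T_0\subset T$.

Let $\overline{G}$ be the image of $G$ under the endomorphism $tg\mapsto t^mg$ of $\TT\rtimes\Sym_n$. It projects isomorphically onto $\Alt_n$ or $\Sym_n$.

Suppose that $n\geqslant 7$. Then the restriction $H^2(\Alt_n,\CC^*)\to H^2(\Alt_{n-1},\CC^*)$ is injective. Indeed, by \cite{Schur} the first group has order $6$ for $n=7$, which is prime to the index. For $n\geqslant 8$ it has order $2$, and its generator stays non-trivial on $\Alt_4$. The subgroup $\Alt_{n-1}$ of $\overline{G}$ fixes a point of $\PP^{n-1}$. So the subgroup $\Alt_n$ of $\overline{G}$ lifts to a linear representation, which is induced from a character of the perfect group $\Alt_{n-1}$. After conjugation by $\TT$, it therefore consists of permutation matrices. Now the preimage of $\Alt_n$ in $G/T_0$ lies in $\mumu_p\times\Alt_n$, and its commutator subgroup is $1\times\Alt_n$.

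Thus, for all $n\geqslant 5$, we may assume that $T_0\rtimes\Alt_n\subset G$. An element of $\TT$ that normalizes $\Alt_n$ fixes the unique $\Alt_n$-fixed point $[1:\ldots:1]$, so it is trivial. Hence $\overline{G}\subset\Sym_n$, that is, $G\subset\TT[m]\rtimes\Sym_n$. For the same reason, every monomial transformation normalizing $G$ lies in $\TT[m]\rtimes\Sym_n$.

The quotient of $\TT[m]\rtimes\Sym_n$ by $T_0\rtimes\Alt_n$ is the abelian group $\mumu_p\times\mumu_2$, on which $\iota$ acts by inversion. So $\TT[m]\rtimes\Sym_n$ and $\iota$ normalize $G$. Finally, $T$ is the largest solvable normal subgroup of $G$, and for $m\geqslant 3$ it fixes only the coordinate points. Hence the normalizer of $G$ is monomial.
\end{proof}

\section{Log pairs and Newton polytopes}
\label{section:pairs}

A boundary $\Delta$ is a non-negative rational combination of effective divisors and linear systems. We write $A(\nu)$ for the log discrepancy of a divisorial valuation $\nu$ with respect to the zero boundary, and lc for log canonical. We use four standard facts.

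\begin{enumerate}[(F1)]
\item (Inversion of adjunction \cite{Ka}.) Let $S$ be a smooth divisor on a smooth variety $X$ that is not a component of $\Delta$. Then $(X,S+\Delta)$ is lc at $P\in S$ if and only if $(S,\Delta|_S)$ is lc at $P$. In particular, $(S,\Delta|_S)$ is not lc along any non-canonical centre of $(X,\Delta)$ contained in $S$.

\item (\cite[Theorem~3.1]{Co00}, \cite{Pu00}.) Let $M_1,M_2$ be general members of a mobile linear system $\MM$ on a smooth variety $X$. Then $\lambda^2\mult_S(M_1\cdot M_2)>4$ if $S$ is a non-lc centre of $(X,\lambda\MM)$ of codimension two, or a non-canonical centre of codimension at least three.

\item (Nadel vanishing \cite[\S9.4]{La}.) Let $\Delta$ be a boundary of degree $\delta$ on $\PP^r$ with non-lc locus $\Gamma$. For small $\epsilon>0$, the multiplier ideal $\mathcal{J}$ of $(1-\epsilon)\Delta$ has zero set $\Gamma$, and
$$
H^i\big(\mathcal{J}(l)\big)=0\quad\text{for } i>0,\ l\geqslant\delta-r-1.
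$$
Hence, if $\delta\leqslant r+2$, the isolated points of $\Gamma$ are linearly independent. If $\delta\leqslant 2$, then $\mathcal{J}$ is $1$-regular, so $\Gamma$ is a linear subspace or is empty.

\item Suppose in (F3) that $\delta\leqslant r+1$, that $\Gamma\ne\varnothing$, and that a finite group preserves $\Delta$. Then $\Gamma$ contains an invariant irreducible subvariety. Indeed, let $c<1$ be the lc threshold of $\Delta$. The minimal lc centres of the log Fano pair $(\PP^r,c\Delta)$ are disjoint, and their union is connected \cite[\S\S8--9]{Fu}. So there is only one.
\end{enumerate}

The use of (F3) to bound orbits of isolated centres is taken from \cite{ChSh,CS}. The next lemma is a standard consequence of (F1).

\begin{lemma}
\label{lemma:initial}
Let $\eta$ be a scheme point of a smooth variety, with residue field $\kappa$ and regular parameters $t_1,\ldots,t_r$. Let $\nu$ be a divisorial valuation with centre $\eta$, and let $\mu$ be the monomial valuation with $\mu(t_i)=\nu(t_i)$. Let $\Phi\ne 0$ be regular at $\eta$, with initial form $\ini_\mu\Phi\in\kappa[t_1,\ldots,t_r]$. If $(\Gm^r,\lambda\dv\ini_\mu\Phi)$ is lc over $\kappa$, then
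$$
A(\nu)-\lambda\nu(\Phi)\geqslant\sum\nu(t_i)-\lambda\mu(\Phi).
$$
\end{lemma}

\begin{proof}
Write $\mu=c\ord_E$, where $E$ is the exceptional divisor of a weighted blow up $X'$. The valuations $\nu$ and $\mu$ agree on monomials. So $\nu(E)=c$, and the centre of $\nu$ lies in the open torus of the weighted projective space $E_\eta$. Along this torus, $X'$ is smooth and the strict transform $D$ of $\dv\Phi$ restricts to $\dv\ini_\mu\Phi$. By (F1), the pair $(X',E+\lambda D)$ has non-negative log discrepancy at $\nu$. This log discrepancy is the difference of the two sides.
\end{proof}

Let $U$ be a torus of dimension $d$, with character lattice $M$ and cocharacter lattice $N$. Fix $\lambda\in\QQ_{>0}$ and a non-zero Laurent polynomial $\phi$ on $U$. Call $w\in N_\QQ$ \emph{short} for $\phi$ if any two exponents $u,u'$ of $\phi$ satisfy
$$
\langle u-u',w\rangle\in\ZZ\quad\text{and}\quad\lambda\langle u-u',w\rangle\leqslant 1.
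$$
The induction in the following proof is the one used for products by Viehweg \cite{Vi} and Pukhlikov \cite{Pu05}.

\begin{lemma}
\label{lemma:short}
Suppose that the short vectors span $N_\QQ$. Then $(U,\lambda\dv\phi)$ is lc. If moreover $\phi$ is a general member of a mobile linear system $\MM$ on $U$, then $(U,\lambda\MM)$ is canonical.
\end{lemma}

\begin{proof}
Choose a basis of $N_\QQ$ made of short vectors, and let $M'\subset M_\QQ$ be the dual lattice. Up to a monomial factor, $\phi\in\CC[M\cap M']$, and the same factor works for all members of $\MM$. Isogenies are \'etale, so we may replace $M$ by $M'$. Then we may assume that $\phi$ is a polynomial in $t_1,\ldots,t_d$ of degree at most $1/\lambda$ in each variable.

We use induction on $d$. For $c\in\CC^*$, write $\phi=(t_d-c)^a\phi'$ with $a$ maximal. Then $\lambda a\leqslant 1$, and $\phi'|_{t_d=c}$ satisfies the same degree bounds. So (F1) gives the first claim. By the first claim and (F1), no non-canonical centre of $(U,\lambda\MM)$ lies in a fibre of $t_d$. A centre dominating the $t_d$-line would give a non-canonical mobile pair on a general fibre, which is excluded by induction.
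\end{proof}

Now let $G\subset U\rtimes\mathrm{GL}_d(\ZZ)$ be finite, where $d\geqslant 2$, and suppose that its image $W$ is irreducible over $\QQ$. Let $\MM$ be a $G$-invariant mobile linear system of positive dimension on $U$. Let $Q$ be the Newton polytope of its general member, translated so that its centroid is $0$. It is a rational $W$-invariant polytope. By irreducibility it has dimension $d$. Put
\begin{equation}
\label{equation:h}
h(v)=-\lambda\min_{u\in Q}\langle u,v\rangle.
\end{equation}
This function on $N_{\mathbb{R}}$ is convex, positively homogeneous, $W$-invariant, and positive away from $0$.

On a complete toric variety $X$ with primitive ray generators $v_i$ and boundary divisors $D_i$, we have $\lambda\MM\sim_\QQ\sum h(v_i)D_i$. Suppose that all $h(v_i)=1$, so that $K_X+\lambda\MM\sim_\QQ 0$. The same formula on toric blow ups of $X$ shows that $h(v)$ is the log discrepancy of $(X,\lambda\MM)$ at the toric valuation $v$.

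\begin{remark}
\label{remark:norm}
Suppose that a finite group $H$ acts on the space of polynomials $\phi$ defining $\MM$. Replace this space by the span of the products $\prod_{g\in H}g^*\phi$, and replace $\lambda$ by $\lambda/|H|$. This does not change $\lambda\nu(\MM)$ for any valuation $\nu$. So we may assume that every $\phi$ is $H$-invariant.
\end{remark}

\section{Equivariant geometry of projective space: the open torus}
\label{section:open}

This section and the next one prove the following result.

\begin{proposition}
\label{proposition:key}
Let $n\geqslant 5$ and $2m\geqslant n$. Let $\MM$ be a $(T_0\rtimes\Alt_n)$-invariant mobile linear system on $\PP^{n-1}$ with $\lambda\MM\sim_\QQ-K_{\PP^{n-1}}$. If $h(v)\geqslant 1$ for all non-zero $v\in N$, then $(\PP^{n-1},\lambda\MM)$ is canonical.
\end{proposition}

Note that $m\geqslant 3$. Put
$$
\delta=\frac{n}{m}\leqslant 2,\qquad y_i=x_i^m,\qquad z=x_1\cdots x_n,\qquad\widehat{G}=\widehat{T}\rtimes\Alt_n.
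$$
By Remark~\ref{remark:norm}, we may assume that $\MM$ is given by $\widehat{G}$-invariant forms of degree $q$, and that $\lambda=n/q<1$. These forms are $\Alt_n$-invariant polynomials in $y_1,\ldots,y_n$ and $z$.

For $c\ne 0$, let $Y_j(c)=\{y_1\cdots y_j=c\}\subset\mathbb{A}^j$, and put $Y=Y_n(1)$. A point is \emph{diagonal} if all its coordinates are equal. The affine hypersurface $\{z=1\}$ is an \'etale cover of both $\TT$ and $Y$. In this way $\MM$ gives a mobile linear system $\MM_Y$ on $Y$ with the same local singularities. Its members are cut out by $\Alt_n$-invariant polynomials of degree at most $\delta/\lambda$. The diagonal points of $Y$ correspond to the points of $\TT[m]$.

\begin{lemma}
\label{lemma:cycles}
Let $j\geqslant 3$, and let $Z$ be an effective $\Alt_j$-invariant cycle of pure dimension on $Y_j(c)$. Then $\mult_PZ\leqslant\frac{1}{j}\deg Z$ at every non-diagonal point $P$.
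\end{lemma}

\begin{proof}
Let $j=3$. The orbit of $P$ consists of three points, so only the case of curves needs an argument. The orbit lies in a plane $y_1+y_2+y_3=\mathrm{const}$. This plane cuts out a cubic curve $C$, which is irreducible because a torus contains no affine line. An irreducible cubic has at most one singular point, so $\mult_PC=1=\frac13\deg C$. If $Z$ does not contain $C$, intersecting $Z$ with the plane gives $3\mult_PZ\leqslant\deg Z$.

Let $j\geqslant 4$, and use induction. We may assume that $Z$ is reduced and that $\Alt_j$ permutes its components transitively. Let $a$ be a most frequent value among the coordinates of $P$. Put
$$
H_i=Y_j(c)\cap\{y_i=a\}\cong Y_{j-1}(c/a).
$$
The point $P$ lies on at least one and at most $j-1$ of the $H_i$. It is a non-diagonal point of each of these.

Suppose that no component of $Z$ lies in any $H_i$. We may assume that $\dim Z>0$, as otherwise $P\notin Z$. On $Y_j(c)$, the product $\prod(y_i-a)$ equals a polynomial of degree $j-1$. By B\'ezout's theorem and symmetry, each affine cycle $Z\cdot H_i$ has degree at most $\frac{j-1}{j}\deg Z$. If $P\in H_i$, then
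$$
\mult_PZ\leqslant\mult_P(Z\cdot H_i)\leqslant\frac{\deg(Z\cdot H_i)}{j-1}\leqslant\frac{\deg Z}{j}.
$$

Otherwise, each component lies in exactly $r\geqslant 1$ of the $H_i$. Let $Z_i$ be the sum of the components lying in $H_i$. Then $\sum Z_i=rZ$ and $\deg Z_i=\frac{r}{j}\deg Z$. By induction,
$$
r\mult_PZ=\sum\mult_PZ_i\leqslant(j-1)\cdot\frac{\deg Z_1}{j-1}=\frac{r}{j}\deg Z.
$$
This proves the lemma.
\end{proof}

Since $\deg Y=n$, general members $M_1,M_2\in\MM$ satisfy
\begin{equation}
\label{equation:mult}
\lambda\mult_PM_1\leqslant\delta,\qquad\lambda^2\mult_P(M_1\cdot M_2)\leqslant\delta^2\leqslant 4
\end{equation}
at every point $P\in\TT\setminus\TT[m]$.

\begin{lemma}
\label{lemma:codim-2}
If $S\subset Y$ is irreducible of codimension two, then $\lambda\mult_S\MM_Y\leqslant 1$.
\end{lemma}

\begin{proof}
Suppose the contrary. Then $S$ is a component of the base locus. Let $P$ be a general point of $S$. It is a smooth point of $S$, and every irreducible base curve through $P$ lies in $S$.

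We claim that $\lambda\mult\MM_Y>1$ at all points of the $\Sym_n$-orbit of $P$. This is clear if two coordinates of $P$ are equal. Otherwise, consider the curve $C\subset Y$ of points such that $y_i=P_i$ for $i>5$ and
$$
\prod_{i=1}^5(t-y_i)=\prod_{i=1}^5(t-P_i)+\epsilon t\quad\text{for some }\epsilon\in\CC.
$$
It is cut out in $\mathbb{A}^5$ by equations of degrees $1,2,3,5$, so $\deg C\leqslant 30$. The group $\Sym_5$ permutes its components transitively. The monodromy of the roots around $\epsilon=\infty$ is a $4$-cycle, which is odd. Hence $\Alt_5$ is also transitive on the components.

If a member of $\MM_Y$ does not contain $C$, it therefore meets $C$ in a finite set. This set includes the $60$ points of the $\Alt_5$-orbit of $P$, which gives $60<30\delta$, a contradiction. So $C$ lies in the base locus, and hence in the union of the $\Alt_5$-translates of $S$. As $(12)P\in C$, the claim follows.

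Since $\dim S=n-3\geqslant 2$, the point $P$ has at least three distinct coordinates. Take any three indices at which its coordinates are distinct. Vary these three coordinates in $Y$, keeping their sum and the other coordinates fixed. This gives an irreducible plane cubic through six points of the $\Sym_n$-orbit of $P$. It is smooth at $P$. As $3\delta\leqslant 6$, it is a base curve, so it lies in $S$. If the three coordinates are $a,b,c$, its tangent vector has the three non-zero entries
$$
b^{-1}-c^{-1},\qquad c^{-1}-a^{-1},\qquad a^{-1}-b^{-1}.
$$

Fix one such triple of indices. Each of the other $n-3$ indices forms another such triple with two members of the fixed one. We obtain $n-2$ linearly independent vectors in the $(n-3)$-dimensional space $T_PS$, which is impossible.
\end{proof}

\begin{lemma}
\label{lemma:open}
The pair $(\PP^{n-1},\lambda\MM)$ is canonical on $\TT$.
\end{lemma}

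\begin{proof}
By Lemma~\ref{lemma:codim-2}, \eqref{equation:mult} and (F2), a non-canonical centre that meets $\TT$ is a point $P\in\TT[m]$. Suppose that such a point exists. We choose a linear subspace $\Pi$ containing $m$ linearly dependent points of its $T_0$-orbit.
\begin{itemize}
\item If $p<n$, multiply the first $p$ coordinates of $P$ by $\zeta\in\mumu_m$. This gives $m\geqslant 3$ points on a line $\Pi$.
\item If $p=n$, multiply the first two coordinates by $\zeta$ and $\zeta^{-1}$. This gives $m\geqslant n$ points in a plane $\Pi$. In this case $\delta\leqslant 1$.
\end{itemize}
Let $\mathcal{H}$ be the system of hyperplanes through $\Pi$. The boundary $\Delta=\lambda\MM+\mathcal{H}$ has degree $n+1$. It is not lc at these $m$ points, and it is lc on $\TT\setminus(\TT[m]\cup\Pi)$.

Let $R\in\Pi$ be a point of $\TT\setminus\TT[m]$. Let $\Sigma$ be a general linear subspace through $R$ of dimension $3-\dim\Pi$. The pair $(\Sigma,\lambda\MM|_\Sigma)$ is lc at $R$. For a plane $\Sigma$ this follows from \eqref{equation:mult} and (F2). For a line it follows from \eqref{equation:mult} and $\delta\leqslant 1$. Since $n\geqslant 5$, some hyperplane $H\in\mathcal{H}$ contains $\Sigma$. Applying (F1) repeatedly, we see that $\lambda\MM+H$, and hence $\Delta$, is lc at $R$.

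Thus the $m$ points are isolated in the non-lc locus of $\Delta$. This contradicts (F3).
\end{proof}

\begin{corollary}
\label{corollary:lc}
The pair $(\PP^{n-1},\lambda\MM)$ is lc.
\end{corollary}

\begin{proof}
Every $\Alt_n$-invariant irreducible subvariety meets $\TT$, since otherwise it would lie in all coordinate hyperplanes. Now apply (F4).
\end{proof}

\section{Equivariant geometry of projective space: the boundary}
\label{section:boundary}

We keep the notation of Section~\ref{section:open}, and let $\Phi$ be a general form in $\MM$. Fix a partition $\{1,\ldots,n\}=I\sqcup J$ with $k=|I|\geqslant 1$ and $j=|J|\geqslant 1$. Put
$$
L=\{x_i=0\ \text{for all}\ i\in I\}\cong\PP^{j-1},\qquad\Delta=\lambda\MM+\mathcal{H},
$$
where $\mathcal{H}$ is the system of hyperplanes through $L$. By Corollary~\ref{corollary:lc}, the non-lc locus $\Gamma$ of $\Delta$ lies in $L$. It contains every non-canonical centre of $\lambda\MM$ that lies in $L$. Finally, let $F$ be the Fermat hypersurface defined by $f=y_1+\cdots+y_n$.

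Let $v\in\ZZ_{\geqslant 0}^n$ have support $I$. Put $|v|=\sum v_i$ and $s=\min_{i\in I}v_i$. For a form $\Psi$, let $\ord_v\Psi$ be the least $v$-weight of its monomials, and let $\ini_v\Psi$ be its part of that weight. Averaging $v$ over the stabilizer of $I$ in $\Alt_n$ and using convexity, we get
\begin{equation}
\label{equation:hv}
|v|-\lambda\ord_v\Phi=h(v)\geqslant\frac{|v|}{k}h(e_I)\geqslant s.
\end{equation}

Call $u\in\ZZ_{\geqslant 0}^n$ \emph{ordered} if its entries are congruent modulo $m$, their sum is at most $q$, and $u_i\leqslant u_l$ for all $i\in I$ and $l\in J$.

\begin{lemma}
\label{lemma:ordered}
Let $\Psi\ne 0$ be a $\widehat{G}$-invariant form of degree at most $q$. Then $\ord_v\Psi\leqslant\frac{|v|}{n}\deg\Psi$. If two entries of $v$ are equal, then all exponents of $\ini_v\Psi$ are ordered.
\end{lemma}

\begin{proof}
The first claim follows by averaging an exponent over $\Alt_n$. Let $u$ be an exponent of $\ini_v\Psi$. The congruences express $\widehat{T}$-invariance. Swap $u_i$ and $u_l$, and then apply a transposition fixing $v$. The result is an exponent of $\Psi$ of weight $\ord_v\Psi+v_i(u_l-u_i)$. Hence $u_i\leqslant u_l$.
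\end{proof}

\begin{lemma}
\label{lemma:thin}
Suppose that $j\geqslant 3$. Let $\psi\ne 0$ be a polynomial in the variables $x_i$, $i\in I$, over a field extension of $\CC$. If each exponent of $\psi$ is the $I$-part of an ordered vector, then $(\Gm^I,\lambda\dv\psi)$ is lc.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. An ordered vector satisfies
$$
\lambda\min_{i\in I}u_i\leqslant 1,\qquad\lambda\max_{i\in I}u_i\leqslant\frac{n}{j+1}\leqslant\frac{m}{2}.
$$
Put $z_I=\prod_{i\in I}x_i$. For $c\ne 0$, write $\psi=(z_I-c)^a\psi'$ with $a$ maximal. The top degree part of $\psi$ is divisible by $z_I^a$, so $\lambda a\leqslant 1$.

The polynomial $\psi'$ is again a polynomial in $z_I$ and the $x_i^m$. Its degree in each $x_i$ is at most $m/(2\lambda)$. So the vectors $(e_i-e_{i'})/m$ are short for its restriction to the torus coset $\{z_I=c\}$. Now apply Lemma~\ref{lemma:short} and (F1).
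\end{proof}

\begin{lemma}
\label{lemma:L}
We have $\Gamma\ne L$.
\end{lemma}

\begin{proof}
This is clear if $k=1$, because $\MM$ is mobile. Suppose that $k\geqslant 2$ and $j\geqslant 3$. Let $\nu$ be a divisorial valuation with centre $L$. Work in a chart $x_l=1$ with $l\in J$, and put $v_i=\nu(x_i)$. Lemmas~\ref{lemma:initial}, \ref{lemma:ordered} and~\ref{lemma:thin}, together with \eqref{equation:hv}, give
$$
A(\nu)-\lambda\nu(\Phi)\geqslant h(v)\geqslant s=\nu(\mathcal{H}).
$$
So $\Delta$ is lc at the generic point of $L$.

Suppose that $j\leqslant 2$, so that $k\geqslant 3$. Take $v=e_I$ and blow up $L$. The transform of $\mathcal{H}$ is free. The exceptional divisor $E$ has coefficient $2-h(v)\leqslant 1$ in the log pull back of $\Delta$. By (F1), it suffices to show that $(\PP^{k-1},\lambda\dv\psi)$ is lc. Here $\PP^{k-1}$ is a general fibre of $E\to L$, and $\psi$ is obtained from $\ini_v\Phi$ by giving general values to the variables indexed by $J$.

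This boundary is $\Alt_k$-invariant and has degree $k-h(v)<k$. As in Corollary~\ref{corollary:lc}, it is enough to check that it is lc on the open torus. Take $K\subset I$ with $|K|=j$. By Lemma~\ref{lemma:ordered}, every exponent $u$ of $\ini_v\Phi$ satisfies
$$
\sum_{i\in K}u_i\equiv\sum_{l\in J}u_l=q-\ord_v\Phi\pmod m,\qquad 0\leqslant\lambda\sum_{i\in K}u_i\leqslant\frac{\lambda q}{2}\leqslant m.
$$
So the vectors $e_K/m$ are short for $\psi$ on $\Gm^I$. They span $\QQ^I$ since $j<k$, and Lemma~\ref{lemma:short} applies.
\end{proof}

\begin{lemma}
\label{lemma:Fermat}
If $k\geqslant 2$ and $j\geqslant 3$, then $\Gamma$ does not contain $F\cap L$.
\end{lemma}

\begin{proof}
The variety $F\cap L$ is irreducible. In a chart $x_l=1$ with $l\in J$, the functions $f$ and $x_i$, $i\in I$, are regular parameters at its generic point $\eta$. By Lemma~\ref{lemma:L}, we need only consider a divisorial valuation $\nu$ with centre $\eta$. Put $v_i=\nu(x_i)$ and $b=\nu(f)$, and let $\mu$ be the monomial valuation with these weights. We must show that $A(\nu)-\lambda\nu(\Phi)\geqslant s$.

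Let $\sigma_1=f,\sigma_2,\ldots,\sigma_n=z^m$ be the elementary symmetric functions of the $y_i$, and let $\Theta=\prod_{i<l}(y_i-y_l)$. We can write
$$
\Phi=\sum_{r\geqslant 0}f^r\Phi_r,\qquad\Phi_r=\Psi_r+\Theta\Psi_r',\qquad\Psi_r,\Psi_r'\in\CC[\sigma_2,\ldots,\sigma_{n-1},z].
$$
Each $\Phi_r$ is a $\widehat{G}$-invariant form of degree $q-rm$. Since $\MM$ is mobile, $\Phi_0\ne 0$.

We claim that $f_J=\sum_{l\in J}y_l$ does not divide $\ini_v\Phi_r$ if $\Phi_r\ne 0$. Split the variables into blocks of equal weight, in increasing order. The first block is $J$. Each $\ini_v\sigma_l$ is an elementary symmetric function of the $y_i$ in one block, multiplied by all the $y_i$ in the earlier blocks. Consider the $n-1$ functions
$$
\ini_v\sigma_2,\ \ldots,\ \ini_v\sigma_{n-1},\ z
$$
on the irreducible hypersurface $\{f_J=0\}\subset\mathbb{A}^n$. The field they generate contains all elementary symmetric functions of all blocks. So it has transcendence degree $n-1$, and these functions are algebraically independent.

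It follows that $f_J$ divides neither $\ini_v\Psi_r$ nor $\ini_v(\Theta\Psi'_r)$, when these are non-zero. Here we use that $\ini_v\Theta$ is a product of variables and differences $y_i-y_l$. A transposition in $J$ fixes $f_J$ and $\ini_v\Psi_r$, and it changes the sign of $\ini_v(\Theta\Psi'_r)$. So $f_J$ does not divide their sum either. This proves the claim.

By the claim, $\mu(\Phi_r)=\ord_v\Phi_r$, and $\ini_\mu\Phi_r$ is the reduction of $\ini_v\Phi_r$ modulo $f_J$. It does not involve the variable $f$. Therefore
$$
\mu(\Phi)=\min_r\,(rb+\ord_v\Phi_r),
$$
and $\ini_\mu\Phi$ is the sum of the terms $f^r\ini_\mu\Phi_r$ that attain the minimum. By Lemma~\ref{lemma:ordered}, we can apply Lemma~\ref{lemma:thin} to $(\ini_\mu\Phi)|_{f=1}$. As $\ini_\mu\Phi$ is weighted homogeneous and $b>0$, the divisor $\lambda\dv\ini_\mu\Phi$ is lc on the whole torus. Lemma~\ref{lemma:initial} now gives
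\begin{equation}
\label{equation:r}
A(\nu)-\lambda\nu(\Phi)\geqslant(1-\lambda r)b+|v|-\lambda\ord_v\Phi_r
\end{equation}
for every $r$ with $\Phi_r\ne 0$. By Lemma~\ref{lemma:ordered} and the inequalities $2m\geqslant n$ and $k\geqslant 2$, we also have
\begin{equation}
\label{equation:rs}
|v|-\lambda\ord_v\Phi_r\geqslant\lambda r\frac{m|v|}{n}\geqslant\lambda rs.
\end{equation}

If $b\geqslant s$, take $r=0$ in these inequalities, and we are done. If $b<s$, choose $r$ with $\ord_v\Phi_r\leqslant\ord_v\Phi$. For $\lambda r\leqslant 1$, the right side of \eqref{equation:r} is at least $s$ by \eqref{equation:hv}. For $\lambda r>1$, it is at least $s+(\lambda r-1)(s-b)>s$ by \eqref{equation:rs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:key}]
Suppose that there is a non-canonical centre, and let $P$ be its general point. Let $I$ be the set of indices of the vanishing coordinates of $P$. It is not empty by Lemma~\ref{lemma:open}. Then $P\in\Gamma\cap L^\circ$, where $L^\circ$ is the open torus of $L$.

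Let $\mathcal{J}$ be the ideal attached to $\Delta$ in (F3). We have $H^i(\mathcal{J}(l))=0$ for $i>0$ and $l\geqslant 1$. By Lemma~\ref{lemma:L}, $\dim\Gamma\leqslant n-3$, so
$$
H^{n-1}(\mathcal{J})\cong H^{n-2}(\mathcal{O}_{\PP^{n-1}}/\mathcal{J})=0.
$$
Thus $\mathcal{J}$ is $(n-1)$-regular. Hence $\Gamma$ is cut out by forms of degree $n-1$, which we may take to be $\widehat{T}$-eigenvectors.

The projection $\widehat{T}\to\mumu_m^J$ is surjective, and $n-1<2m$. So the restriction of each such form to $L$ is a monomial times a form of degree at most one in the $y_l$, $l\in J$. Therefore $\Gamma\cap L^\circ$ is the preimage of a proper linear subspace $\Pi\subset\PP^{j-1}$ under the map $[x_l]\mapsto[y_l]$. In particular, $j\geqslant 2$.

The subspace $\Pi$ is invariant under $\Sym_j$ if $k\geqslant 2$, and under $\Alt_{n-1}$ if $k=1$. So either $\Pi$ is a point, or $j\geqslant 3$ and $\Pi=\{\sum y_l=0\}$. In the first case $\Gamma$ has $m^{j-1}>j$ isolated points in $L\cong\PP^{j-1}$, contrary to (F3). Thus $\Gamma\cap L^\circ=F\cap L^\circ$. In particular, our centre lies in $F$. Lemma~\ref{lemma:Fermat} gives $k=1$, say $I=\{n\}$.

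By (F1), the pair $(F,\lambda\dv\Phi|_F)$ is not lc at $P$. The divisors $C_i=F\cap\{x_i=0\}$ are smooth and irreducible. By symmetry,
$$
\lambda\dv\Phi|_F=\alpha(C_1+\cdots+C_n)+D,
$$
where $D$ is effective and contains no $C_i$. Comparing degrees gives $\alpha\leqslant 1$. Only $C_n$ passes through $P$, so $(C_n,D|_{C_n})$ is not lc at $P$ by (F1).

The quotient of $C_n$ by $\widehat{T}$ is the space $\{y_1+\cdots+y_{n-1}=0\}\cong\PP^{n-3}$, and the quotient map is \'etale at $P$. The divisor $D|_{C_n}$ is the pull back of an $\Alt_{n-1}$-invariant $\QQ$-divisor of degree at most $\delta\leqslant 2$. By (F3), the non-lc locus of the latter is a non-empty proper invariant linear subspace. This is impossible, as the standard representation of $\Alt_{n-1}$ is irreducible for $n\geqslant 5$.
\end{proof}

\section{Toric Fano varieties}
\label{section:toric}

Let $U$ be a torus of dimension $d\geqslant 2$. Let $G\subset U\rtimes\mathrm{GL}_d(\ZZ)$ be a finite group whose image $W$ is irreducible over $\QQ$. Put $T=G\cap U$, and let $\Lambda\subset N_\QQ$ be the lattice with $\Lambda/N=T$. It is $W$-invariant.

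For non-zero $v\in N$, the polytope $\conv(Wv)$ has vertex set $Wv$ and contains $0$ in its interior. Call $v$ \emph{terminal} if this polytope has no other lattice points. In this case its faces span the fan of a toric Fano variety $X_v$ with terminal singularities, on which $G$ acts. The group $\mathrm{Cl}(X_v)^G$ has rank one, because $G$ permutes the toric divisors transitively. So $X_v$ is a $G$-Mori fibre space over a point.

Let $\MM$ be a $G$-invariant mobile linear system of positive dimension on $U$. From now on, choose $\lambda$ in \eqref{equation:h} so that the minimum of $h$ on $N\setminus\{0\}$ is $1$.

\begin{lemma}
\label{lemma:model}
There is a terminal vector $v$ with $h(v)=1$. For it, $K_{X_v}+\lambda\MM\sim_\QQ 0$.
\end{lemma}

\begin{proof}
Among the lattice vectors with $h(v)=1$, take a shortest one for a $W$-invariant Euclidean norm. A non-zero lattice point of $\conv(Wv)$ has $h\leqslant 1$ by convexity, hence $h=1$. It would be shorter than $v$ unless it is a vertex.
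\end{proof}

Fix such a vector $v$.

\begin{lemma}
\label{lemma:width}
If $h(w)+h(-w)\leqslant 1$ for some non-zero $w\in\Lambda$, then $(X_v,\lambda\MM)$ is canonical.
\end{lemma}

\begin{proof}
By Remark~\ref{remark:norm}, we may assume that $\MM$ is given by $T$-invariant Laurent polynomials. Let $\phi$ be a general one. The vectors in $Ww$ are short for $\phi$, and they span $N_\QQ$. By Lemma~\ref{lemma:short}, the pair is canonical on $U$.

Let $\nu$ be the valuation of a prime divisor over $X_v$ whose centre is disjoint from $U$. Its values on characters define a vector $cv'$, where $c\geqslant 1$ and $v'\in N$ is primitive. Let $U'=U\cup E\cong\mathbb{A}^1\times\Gm^{d-1}$ be the toric variety of the ray through $v'$. Then $\nu$ has a centre on $U'$, and $\nu(E)=c$.

The closure $D$ of $\dv\phi$ in $U'$ restricts on $E$ to the divisor of $\ini_{v'}\phi$. The vectors in $Ww$ are also short for $\ini_{v'}\phi$. So $(U',E+\lambda D)$ is lc along $E$ by Lemma~\ref{lemma:short} and (F1). Hence the log discrepancy of $(X_v,\lambda\MM)$ at $\nu$ is at least $ch(v')\geqslant 1$.
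\end{proof}

For the rest of this section, let $U=\TT$ and $n\geqslant 5$, and let $T_0\rtimes\Alt_n\subset G\subset\TT[m]\rtimes\Sym_n$.

\begin{lemma}
\label{lemma:terminal}
The terminal vectors are exactly the vectors $e_I$ with $1\leqslant|I|\leqslant n-1$.
\end{lemma}

\begin{proof}
Let $a$ be terminal, with largest entry $a_1$ and smallest entry $a_n$. Its average over the stabilizer of the index $1$ is $\beta e_1$, where $\beta=a_1-\frac{1}{n-1}\sum_{i>1}a_i$. If $\beta\geqslant 1$, then $e_1\in\conv(Wa)$, so $a\in We_1$.

If $\beta<1$, the largest entry is repeated, so $Wa=\Sym_na$. Suppose that $a_1-a_n\geqslant 2$. Then $a-e_1+e_n$ is a non-zero lattice point strictly between $a$ and $(1\,n)a$, which is impossible. Thus $a_1-a_n=1$, and $a=e_I$ for some $I$.

Conversely, let $|I|=k$, and represent points of $N_{\mathbb{R}}$ by vectors with sum zero. All entries of a point of $\conv(We_I)$ lie in $[-\frac kn,1-\frac kn]$. The only non-zero lattice points with this property are the $e_K$ with $|K|=k$.
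\end{proof}

Thus $X_v=X_{n,k}$ for some $k$.

\begin{proposition}
\label{proposition:canonical}
If $2m\geqslant n$, then $(X_v,\lambda\MM)$ is canonical.
\end{proposition}

\begin{proof}
For $k=1$ this is Proposition~\ref{proposition:key}. The case $k=n-1$ reduces to it by means of $\iota$. Let $2\leqslant k\leqslant n-2$.

Write $h_l=h(e_K)$ for $|K|=l$, so that $h_k=1$. If $l\geqslant k$, the average of the $e_I$ with $|I|=k$ and $I\subset K$ is $\frac kle_K$. If $l\leqslant k$, the average of those with $I\supset K$ is $\frac{n-k}{n-l}e_K$. By convexity,
$$
h_l\leqslant\max\Big\{\frac lk,\frac{n-l}{n-k}\Big\}.
$$
Since $k(n-k)\geqslant 2(n-2)$, for $2\leqslant l\leqslant n-2$ we obtain
$$
h_l+h_{n-l}\leqslant\max\Big\{\frac nk,\frac{n}{n-k},\frac{ln}{k(n-k)},\frac{(n-l)n}{k(n-k)}\Big\}\leqslant\frac n2\leqslant m.
$$
Note that $h(-e_K)=h_{n-l}$.

If $p<n$, take $l=\max\{p,2\}$. Then $w=e_K/m$ lies in $\Lambda$, and Lemma~\ref{lemma:width} applies. If $p=n$, then $m\geqslant n$. From $e_1-e_2=(e_1+e_3)-(e_2+e_3)$ we get $h(\pm(e_1-e_2))\leqslant h_2+h_{n-2}\leqslant\frac n2$. So Lemma~\ref{lemma:width} applies with $w=(e_1-e_2)/m$.
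\end{proof}

\section{The proof of Main Theorem}
\label{section:proof}

Let $U$ and $G$ be as at the start of Section~\ref{section:toric}. Let $\chi\colon U\dashrightarrow V$ be a $G$-birational map to a $G$-Mori fibre space $\pi\colon V\to B$. Choose a $G$-invariant ample divisor $H$ on $B$ and an integer $a>0$ such that $-aK_V+\pi^*H$ is very ample. Let $\MM$ be the transform on $U$ of its complete linear system. Choose $\lambda$ and $v$ as in Section~\ref{section:toric}.

We use the Noether--Fano inequality (see \cite[Theorem~4.2]{Co95} and \cite[\S3.2]{ChSh}), which holds in every dimension, in the following form:
\begin{quote}
\emph{if $(X_v,\lambda\MM)$ is canonical, then $\chi$ extends to an isomorphism $X_v\to V$, and $B$ is a point.}
\end{quote}

\begin{proof}[Proof of Main Theorem]
Conjugate $G$ as in Lemma~\ref{lemma:groups}. If $2m<n$, then $\PP^{n-1}$ is not $G$-solid by Example~\ref{example:pencil}.

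Let $2m\geqslant n$. By Proposition~\ref{proposition:canonical}, every map $\chi$ as above extends to an isomorphism $X_{n,k}\to V$ for some $k$, and $B$ is a point. So $\PP^{n-1}$ is $G$-solid. Each $X_{n,k}$ does occur, by Lemma~\ref{lemma:terminal}. The involution $\iota$ gives a $G$-isomorphism $X_{n,k}\cong X_{n,n-k}$. The class group of $X_{n,k}$ has rank $\binom nk-n+1$, so the varieties with $k\leqslant n/2$ are pairwise non-isomorphic.

Finally, take $V=\PP^{n-1}$. Then $k\in\{1,n-1\}$, so $\chi$ or $\chi\circ\iota$ is a projective transformation normalizing $G$. The description of $\mathrm{Bir}^G(\PP^{n-1})$ now follows from Lemma~\ref{lemma:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:torus}]
It suffices to find a vector $w$ as in Lemma~\ref{lemma:width}. The polytope $Q$ in \eqref{equation:h} has centroid $0$, so $-Q\subset dQ$ by the Minkowski--Radon inequality. Therefore
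$$
h(v)+h(-v)\leqslant d+1.
$$
If $T$ contains the $m$-torsion subgroup for some $m\geqslant d+1$, take $w=v/m$.

Otherwise, consider the symmetric compact convex body $\{w : h(w)+h(-w)\leqslant 1\}$. It contains the points $\pm v_i/(d+1)$ for some linearly independent vectors $v_1,\ldots,v_d\in Wv$. So its volume with respect to $N$ is at least
$$
\frac{2^d}{d!\,(d+1)^d}\geqslant\frac{2^d}{|T|}.
$$
The lattice $\Lambda$ has covolume $1/|T|$, and Minkowski's convex body theorem gives $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:imprimitive}]
Suppose that $\PP^{n-1}$ is $G$-solid. As in Example~\ref{example:pencil}, it has no $G$-equivariant rational fibration with positive-dimensional base and positive-dimensional rational fibres. We use this twice, following \cite[\S2]{CMS} and \cite[Proposition~3.7]{CDK}.

Let $G$ permute the summands of $\CC^n=\bigoplus V_i$. The projection $\PP^{n-1}\dashrightarrow\prod\PP(V_i)$ has linear fibres. So all $V_i$ are lines, and we may assume that $G$ is monomial. A proper non-zero invariant subspace of $N_\QQ$ would give a fibration into tori. So the image $W\subset\Sym_n$ is irreducible on $N_\QQ$. In particular, $W$ is a primitive permutation group, since the vectors $e_I$ for a system of blocks $I$ would span such a subspace.

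Part (a) now follows from Theorem~\ref{theorem:torus}, because $|G\cap\TT|\geqslant|G|/n!$. Part (b) follows from Main Theorem.
\end{proof}

\end{document}
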